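\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand\X{{\mathcal X}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\1{{\mathbf 1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\title[Talagrand's inequality for quasi-free point processes]
{Talagrand's inequality for certifiable functions\\ of quasi-free point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By an inequality of Talagrand, the fluctuations of a Lipschitz function of independent variables are governed by the size of its certificates, whatever the number of variables. We prove this inequality, with an absolute constant, for increasing functions of any finite point process given by the occupation numbers of a quasi-free state of fermions. These Pfaffian processes may have correlations of both signs, and we assume no decay of correlations. They include determinantal processes with $J$-Hermitian kernels and real nonsymmetric $L$-ensembles with $L+L^T\geq0$. For Hermitian kernels, the result covers functions that increase in some coordinates and decrease in the others. The proof is an induction on the number of sites. Its main step is a norm estimate for a quadratic fermionic operator truncated along certificates.
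\end{abstract}

\maketitle

\section{Introduction}

Let $[n]:=\{1,\ldots,n\}$. In combinatorial applications, Talagrand's concentration inequality for product measures is most often used in the following form.

\begin{theorem}[{\cite{Tal95}, \cite[Theorem 2.29]{JLR00}}]\label{tal}
Let $Z=(Z_1,\ldots,Z_n)$ have independent coordinates, and let $f$ be a real function that varies by at most $c_i$ when the $i$-th coordinate is changed. Let $r\in\R$ and $V>0$. Assume that whenever $f(z)\geq r$, there is $S\subset[n]$ with $\sum_{i\in S}c_i^2\leq V$ such that $f(z')\geq r$ for all $z'$ agreeing with $z$ on $S$. Then for all $t\geq0$,
\[
\mathbb P\big(f(Z)\geq r\big)\,\mathbb P\big(f(Z)\leq r-t\big)\leq e^{-t^2/(4V)}.
\]
\end{theorem}

The set $S$ is called a \textit{certificate}. It may depend on $z$, so $V$ can be far smaller than $\sum_{i=1}^nc_i^2$.

We are interested in the same question for point processes. Let $\X_n$ be the set of subsets of $[n]$, identified with $\{0,1\}^n$. A probability measure $\mu$ on $\X_n$ is \textit{determinantal} with kernel $K$ if $\mu(x\supset S)=\det K_S$ for all $S\subset[n]$, where $K_S$ is the principal submatrix indexed by $S$. The basic concentration result for these measures is due to Pemantle and Peres. It holds more generally for homogeneous strongly Rayleigh measures.

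\begin{theorem}[\cite{PP14}]\label{pp}
Let $\mu$ be determinantal, with kernel an orthogonal projection of rank $k$. If $f$ is $1$-Lipschitz for the Hamming distance, then for all $t\geq0$,
\[
\mu\big(f\geq\mu(f)+t\big)\leq e^{-t^2/(8k)},\qquad\text{where }\mu(f):=\int f\,d\mu.
\]
\end{theorem}

This bound depends on the number of points and takes no account of certificates. It was recovered from modified logarithmic Sobolev inequalities by Hermon and Salez \cite{HS19} and by Cryan, Guo and Mousa \cite{CGM21}. The usual entropy method, applied to the inequality of \cite{CGM21}, also treats increasing certifiable functions when the kernel is Hermitian. Adamczak and Polaczyk \cite{AP21} obtained Talagrand's convex distance inequality under a stability condition on the dynamics of \cite{HS19}, and they verified this condition for Bernoulli variables conditioned on their sum.

These results rest on negative dependence, or on the log-concavity of the generating polynomial. Both properties fail for several close relatives of Hermitian determinantal measures: those with $J$-Hermitian kernels \cite{BOO00,Lyt13}, the nonsymmetric $L$-ensembles used in machine learning to model attraction \cite{GBDK19}, and the Pfaffian processes of free fermions \cite{Kos21}. Much less is known for them. For $L$-ensembles with $L+L^T\geq0$ conditioned to have $k$ points, fractional log-concavity gives a modified logarithmic Sobolev constant of order $1/k^2$ \cite{AASV21,AJKPV21}, against $1/k$ in the Hermitian case. The resulting variance bounds lose a factor $k$. For fermionic Gaussian states, a concentration inequality for the total number of particles is proved in \cite{AMM26}.

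In this paper we prove the analogue of Theorem \ref{tal} for increasing functions of all three families. To describe them together, we need some notation.

Let $(e_x)_{x\in\X_n}$ be the canonical basis of the complex Hilbert space $\ell^2(\X_n)$. Inner products are antilinear in the first variable, and the entries of an operator $T$ are $T(y,x):=\langle e_y,Te_x\rangle$. The \textit{annihilation operators} $a_1,\ldots,a_n$ are given by
\[
a_ie_x:=(-1)^{x_1+\cdots+x_{i-1}}\,x_i\,e_{x\setminus\{i\}} .
\]
Thus $a_i^*a_i$ is the multiplication by $x_i$. For $\alpha=(i,\pm)$, we call $i$ the \textit{site} of $\alpha$ and write $\bar\alpha:=(i,\mp)$. Set
\[
b_{(i,-)}:=a_i,\qquad b_{(i,+)}:=a_i^*,\qquad \gamma(v):=\sum_\alpha v_\alpha b_\alpha,\quad v\in\C^{2n}.
\]
Then $b_\alpha^*=b_{\bar\alpha}$, and the canonical anticommutation relations read
\begin{equation}\label{car}
\gamma(v)^*\gamma(w)+\gamma(w)\gamma(v)^*=\langle v,w\rangle\,\mathrm{Id},\qquad v,w\in\C^{2n}.
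\end{equation}

\begin{definition}
A non-zero vector $\psi\in\ell^2(\X_n)$ is called Gaussian if the space
\[
N_\psi:=\{v\in\C^{2n},\ \gamma(v)\psi=0\}
\]
has dimension at least $n$. A probability measure $\mu$ on $\X_n$ is called pure if $\mu(x)=|\psi(x)|^2$ for a unit Gaussian vector $\psi$. It is called quasi-free if, for some $m\geq n$, it is the image of a pure measure on $\X_m$ by the map $x\mapsto x\cap[n]$.
\end{definition}

The following properties are classical. We include a proof in the Appendix.

\begin{lemma}\label{closure}
Let $\mu$ be a pure measure on $\X_n$.
\begin{enumerate}
\item For any $s\subset[n]$, the image of $\mu$ by $x\mapsto x\triangle s$ is pure.
\item If $k\in[n]$, $\delta\in\{0,1\}$ and $\mu(x_k=\delta)>0$, then the law of the other $n-1$ coordinates given $x_k=\delta$ is pure.
\end{enumerate}
\end{lemma}

Let $c=(c_1,\ldots,c_n)\in[0,\infty)^n$. We say that $f:\X_n\to\R$ is \textit{$c$-increasing} if
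\[
0\leq f(x\cup\{i\})-f(x)\leq c_i,\qquad x\in\X_n,\ i\in[n].
\]
For such a function, the cost of the cheapest certificate of the value $f(x)$ is
\[
\Gamma_f(x):=\min\Big\{\sum_{i\in S}c_i^2,\ S\subset x,\ f(S)=f(x)\Big\}.
\]
As usual, $\Ent_\mu(h):=\mu(h\log h)-\mu(h)\log\mu(h)$. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be a quasi-free measure on $\X_n$ and let $f$ be a $c$-increasing function.
\begin{enumerate}
\item[(a)] For all $\lambda\in\R$ such that $|\lambda|\max_ic_i\leq1/2$,
\begin{equation}\label{ent}
\Ent_\mu\big(e^{\lambda f}\big)\leq48\,\lambda^2\int\Gamma_f\,e^{\lambda f}d\mu .
\end{equation}
In particular, $\Var_\mu(f)\leq96\,\mu(\Gamma_f)$.
\item[(b)] Let $r\in\R$ and $V>0$. Assume that every $x$ with $f(x)\geq r$ contains a set $S$ with $f(S)\geq r$ and $\sum_{i\in S}c_i^2\leq V$. Then for all $t\geq0$,
\begin{equation}\label{cert}
\mu(f\geq r)\,\mu(f\leq r-t)\leq e^{-t^2/(400V)} .
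\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{secproof}. We condition on one site at a time, and the site is chosen according to the function. Adaptive choices of this kind were used by Feder and Mihail \cite{FM92} and, for concentration, by Garbe and Vondr\'ak \cite{GV18}. In those papers a good site is found from the signs of the correlations. Here it comes from an operator inequality, Lemma \ref{key}. The use of the exterior algebra to prove inequalities for determinantal measures goes back to Lyons \cite{Lyo03}.

\medskip
\textbf{Comments:}
\begin{itemize}
\item Up to the constant, part (b) contains Theorem \ref{tal} for variables taking finitely many values. Indeed the random set $\{(i,Z_i),\,i\in[n]\}$ is determinantal, its kernel being a direct sum of projections of rank one. It suffices to apply \eqref{cert} to
\[
x\mapsto r-\min_{(z,S)}\sum_{i\in S}c_i\,\1_{(i,z_i)\notin x},
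\]
where $f(z)\geq r$ and $S$ is a certificate for $z$. In particular the order $t^2/V$ of the exponent is optimal.

\item For independent variables, the entropy method \cite{BLM13} bounds the variance by $\sum_i\int(f(x)-f(x\setminus\{i\}))^2d\mu(x)$, which is at most $\mu(\Gamma_f)$. The first of these two inequalities is false for quasi-free measures, with any constant. The uniform measure on $\{\emptyset,\{1,2\}\}$ is pure, and for $f(x)=\1_{x\neq\emptyset}$ the sum vanishes while the variance is $1/4$. One has to change two sites at a time. The main difficulty is then to avoid counting twice a pair whose two sites lie in the certificate.

\item Part (b) can be stated for sets. For a non-empty $A\subset\X_n$, let
\[
d_c(x,A):=\max\Big\{\min_{y\in A}\sum_{i\in S\setminus y}c_i,\ S\subset x,\ \sum_{i\in S}c_i^2\leq1\Big\}.
\]
This function is $c$-increasing, vanishes on $A$, and has certificates of cost at most $1$. Hence
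\[
\mu(A)\,\mu\big(d_c(\cdot,A)\geq t\big)\leq e^{-t^2/400},\qquad t\geq0.
\]
This is weaker than the convex distance inequality, which we do not prove. That inequality allows any unit vector of weights depending on $x$. Here the weights are fixed in advance, and only the subset $S$ of $x$ that carries them depends on $x$. To our knowledge, the convex distance inequality with an absolute constant remains open even for Hermitian determinantal measures.
\end{itemize}

The next statement lists the main processes to which Theorem \ref{main} applies. It is proved in Section \ref{secex}, by standard constructions.

\begin{theorem}\label{examples}
The following measures on $\X_n$ are quasi-free, and therefore satisfy \eqref{ent} and \eqref{cert}.
\begin{enumerate}
\item[(a)] The law of $X\triangle s$, where $s\subset[n]$ and $X$ is determinantal with a Hermitian kernel $0\leq K\leq\mathrm{Id}$.
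\item[(b)] The $L$-ensemble $\mu(x)=\det L_x/\det(\mathrm{Id}+L)$, where $L$ is a real matrix and $L+L^T$ is positive semidefinite.
\item[(c)] The Pfaffian measure defined by $\mu(x\supset S)=\omega\big(\prod_{i\in S}a_i^*a_i\big)$, where $\omega$ is any quasi-free state of the algebra generated by $a_1,\ldots,a_n$ and their adjoints.
\end{enumerate}
\end{theorem}

On a finite set, the measures in (a) are exactly the determinantal measures with $J$-Hermitian kernels \cite{BOO00,Lyt13}. Part (a) can also be read as a statement on $X$ itself. Theorem \ref{main} then holds for functions of $X$ that decrease in the coordinates of $s$ and increase in the others, and a certificate consists of empty sites in $s$ and occupied sites outside $s$. The cases $s=\emptyset$ and $s=[n]$ are the ones accessible from \cite{CGM21}. We make no claim for Pfaffian processes that do not come from a state as in (c).

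When the cost of a certificate is bounded in terms of the value that it certifies, Theorem \ref{main} gives Bernstein bounds around the mean.

\begin{corollary}\label{cor}
Let $\mu$ be a quasi-free measure. Let $f\geq0$ be $c$-increasing with $c=(1,\ldots,1)$, and assume that $\mu(f)>0$ and $\Gamma_f\leq\ell f$ for some $\ell\geq1$. Then $\Var_\mu(f)\leq96\,\ell\,\mu(f)$, and for all $t\geq0$,
\[
\mu\big(f\leq\mu(f)-t\big)\leq\exp\left(-\frac{t^2}{192\,\ell\,\mu(f)}\right)
\]
and
\[
\mu\big(f\geq\mu(f)+t\big)\leq\exp\left(-\frac{t^2}{96\,\ell\,(2\mu(f)+t)}\right).
\]
\end{corollary}

\textbf{Comments and examples:}
\begin{itemize}
\item Let $\mathcal H\subset\X_n$ be non-empty and closed under taking subsets, and let $f(x)$ be the largest cardinality of a subset of $x$ that belongs to $\mathcal H$. These are Talagrand's \textit{configuration functions}, and the corollary applies with $\ell=1$. Examples are the length of the longest chain of $x$ in a partial order, the rank of $x$ in a matroid, and the independence number of the subgraph induced by $x$. Their variance is at most $96$ times their mean, however many points the process has.

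\item Let $M$ be a complex $p\times q$ matrix. Choose a set $I$ of rows and a set $J$ of columns, of equal sizes, with probability proportional to $|\det M_{I,J}|^2$. This law is of type (a) in Theorem \ref{examples}, with $K$ the projection onto $\{(z,Mz),\,z\in\C^q\}$ and $s$ the set of columns. Given two words of lengths $p$ and $q$, let $f(I,J)$ be the length of a longest common subsequence of their restrictions to $I$ and $J$. The corollary applies with $\ell=2$, for every $M$.

\item The uniform spanning tree $X$ of a finite connected graph is determinantal with a Hermitian kernel (see \cite{Lyo03}). Color the edges red or blue, and fix a family of non-empty sets of at most $\ell$ edges, called patterns. A pattern occurs if its red edges are in $X$ and its blue edges are not. The corollary applies to the largest number of edge-disjoint patterns that occur, taking for $s$ the set of blue edges.
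\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
The variance bound is contained in Theorem \ref{main}. For the tails we use Herbst's argument, as for self-bounding functions \cite{BLM13}. Let $G(\lambda):=\log\mu(e^{\lambda f})$, $m:=\mu(f)$ and $D:=48\ell$. By \eqref{ent},
\[
\lambda G'(\lambda)-G(\lambda)\leq D\lambda^2G'(\lambda),\qquad|\lambda|\leq1/2,
\]
that is, $(G(\lambda)/\lambda)'\leq DG'(\lambda)$. Since $G(\lambda)/\lambda\to m$ as $\lambda\to0$, integrating between $0$ and $\lambda$ gives $(1-D\lambda)G(\lambda)\leq\lambda m$, for either sign of $\lambda$. Hence
\[
G(\lambda)-\lambda m\leq\frac{D\lambda^2m}{1-D\lambda},\qquad-\frac12\leq\lambda<\frac1D.
\]
The upper tail follows from Markov's inequality with $\lambda=t/(D(2m+t))$. For the lower tail we may assume $t\leq m$. We take $\lambda=-t/(2Dm)$ and bound the right-hand side by $D\lambda^2m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

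We first attach one certificate to each configuration. A triple $(f,c,C)$, with $f:\X_n\to\R$, $c\in[0,\infty)^n$ and $C:\X_n\to\X_n$, is called \textit{admissible} if for all $x,y\in\X_n$ one has $C(x)\subset x$,
\begin{equation}\label{P1}
f(x)-f(y)\leq\sum_{i\in C(x)\setminus y}c_i,
\end{equation}
and
\begin{equation}\label{P2}
C(x\setminus\{j\})=C(x)\qquad\text{for all }j\in x\setminus C(x).
\end{equation}
Since $j\notin C(x\setminus\{j\})$, property \eqref{P2} has a converse. For $j\in x$,
\begin{equation}\label{test}
j\notin C(x)\iff C(x\setminus\{j\})=C(x).
\end{equation}
So one can tell whether a deleted point belonged to the certificate by comparing two labels, without knowing which point was deleted.

\begin{lemma}\label{choice}
If $f$ is $c$-increasing, there is a map $C$ such that $(f,c,C)$ is admissible and $\sum_{i\in C(x)}c_i^2=\Gamma_f(x)$ for all $x$.
\end{lemma}

\begin{proof}
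We take the first valid certificate in a fixed list, as in the counting method of Karp and Luby \cite{KL83}. List the subsets $S$ of $[n]$ in non-decreasing order of $\sum_{i\in S}c_i^2$, and let $C(x)$ be the first one with $S\subset x$ and $f(S)=f(x)$. Its cost is $\Gamma_f(x)$. Property \eqref{P1} follows from
\[
f(y)\geq f(y\cap C(x))\geq f(C(x))-\sum_{i\in C(x)\setminus y}c_i.
\]
If $j\in x\setminus C(x)$, then $C(x)\subset x\setminus\{j\}\subset x$, so $f(x\setminus\{j\})=f(x)$. The candidates for $x\setminus\{j\}$ are therefore candidates for $x$, and $C(x)$ is one of them. This proves \eqref{P2}.
\end{proof}

By a \textit{quadratic operator} we mean an operator
\[
Q=\frac12\sum_{\alpha,\beta}B_{\alpha\beta}\,b_\alpha b_\beta,
\]
where $B_{\alpha\beta}=-B_{\beta\alpha}$, and $B_{\alpha\beta}=0$ when $\alpha$ and $\beta$ have the same site. The entry $Q(y,x)$ vanishes unless $x$ and $y$ differ at exactly two sites. We set
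\[
\rho_i(Q):=\Big(\sum_\beta|B_{(i,-)\beta}|^2\Big)^{1/2},\qquad i\in[n].
\]
The next lemma says that a centered linear statistic acts on a Gaussian vector as a skew-adjoint quadratic operator.

\begin{lemma}\label{current}
Let $\psi$ be a unit Gaussian vector, $\mu=|\psi|^2$, $p_i:=\mu(x_i=1)$ and $\sigma_i^2:=p_i(1-p_i)$. For any $u\in\R^n$, there is a quadratic operator $Q$ with $Q^*=-Q$ such that
\begin{equation}\label{Qpsi}
\sum_{i=1}^nu_i(a_i^*a_i-p_i)\psi=Q\psi
\qquad\text{and}\qquad
\sum_{i=1}^n\rho_i(Q)^2\leq4\sum_{i=1}^nu_i^2\sigma_i^2.
\end{equation}
\end{lemma}

\begin{proof}
Define $v^*$ by $v^*_\alpha:=\overline{v_{\bar\alpha}}$, so that $\gamma(v)^*=\gamma(v^*)$. Let $N:=N_\psi$ and $N^*:=\{v^*,\,v\in N\}$. For $v,w\in N$, the operator $\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=\langle v^*,w\rangle\mathrm{Id}$ annihilates $\psi$. Thus $N^*\perp N$, and $N^*=N^\perp$ since $\dim N\geq n$. Let $\Pi$ be the orthogonal projection of $\C^{2n}$ onto $N^*$. For every $v$,
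\begin{equation}\label{proj}
\gamma(v)\psi=\gamma(\Pi v)\psi .
\end{equation}
For $v,w\in N^*$ one has $\gamma(v)^*\psi=0$, so \eqref{car} gives $\langle\gamma(v)\psi,\gamma(w)\psi\rangle=\langle v,w\rangle$. With \eqref{proj}, this shows that
\[
\Pi_{\beta\alpha}=\langle b_\beta\psi,b_\alpha\psi\rangle .
\]
In particular $\Pi_{(i,-)(i,-)}=p_i$, $\Pi_{(i,+)(i,+)}=1-p_i$, and $\Pi_{\bar\alpha\alpha}=\langle\psi,b_\alpha^2\psi\rangle=0$.

If $\alpha$ and $\beta$ have different sites, set
\[
W_{\alpha\beta}:=\Pi_{\beta\bar\alpha}=\langle b_\alpha b_\beta\psi,\psi\rangle,
\]
and set $W_{\alpha\beta}:=0$ otherwise. If $i$ is the site of $\alpha$, then
\begin{equation}\label{W}
W_{\beta\alpha}=-W_{\alpha\beta},\qquad
\overline{W_{\alpha\beta}}=W_{\bar\beta\bar\alpha},\qquad
\sum_\beta|W_{\alpha\beta}|^2=\Pi_{\bar\alpha\bar\alpha}-\Pi_{\bar\alpha\bar\alpha}^2=\sigma_i^2 .
\end{equation}
The last identity holds because $\Pi$ is an orthogonal projection.

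For the basis vector of index $\bar\alpha$, \eqref{proj} reads $(1-\Pi_{\bar\alpha\bar\alpha})b_{\bar\alpha}\psi=\sum_\beta W_{\alpha\beta}b_\beta\psi$. Multiplying on the left by $b_\alpha$, for $\alpha=(i,+)$ and $\alpha=(i,-)$, we get
\[
(1-p_i)\,a_i^*a_i\psi=\sum_\beta W_{(i,+)\beta}\,a_i^*b_\beta\psi,\qquad
p_i\,a_ia_i^*\psi=\sum_\beta W_{(i,-)\beta}\,a_ib_\beta\psi .
\]
The difference of the left-hand sides is $(a_i^*a_i-p_i)\psi$. Let $\hat u_{(i,\pm)}:=\pm u_i$. Since $W_{\alpha\beta}b_\alpha b_\beta$ is symmetric in $(\alpha,\beta)$, the first part of \eqref{Qpsi} holds with
\[
B_{\alpha\beta}:=(\hat u_\alpha+\hat u_\beta)W_{\alpha\beta}.
\]
By \eqref{W}, the adjoint of $W_{\alpha\beta}b_\alpha b_\beta$ is $W_{\bar\beta\bar\alpha}b_{\bar\beta}b_{\bar\alpha}$. As $\hat u_{\bar\alpha}=-\hat u_\alpha$, it follows that $Q^*=-Q$. Finally $|B_{\bar\alpha\bar\beta}|=|B_{\alpha\beta}|$, and therefore
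\[
\sum_i\rho_i(Q)^2=\frac12\sum_{\alpha,\beta}|B_{\alpha\beta}|^2
\leq\sum_{\alpha,\beta}(\hat u_\alpha^2+\hat u_\beta^2)|W_{\alpha\beta}|^2=4\sum_iu_i^2\sigma_i^2.\qedhere
\]
\end{proof}

Let $\kappa(t):=2\sinh(t/2)$ for $t\geq0$ and $\kappa(t):=0$ for $t\leq0$. We need a standard estimate on Schur multipliers, which is proved in the Appendix.

\begin{lemma}\label{schur}
For every $\theta\in[0,1/2]$ there is a function $\kappa_\theta:\R\to\R$, equal to $\kappa$ on $(-\infty,2\theta]$, with the following property. For any $f:\X_n\to\R$ and any operator $T$ on $\ell^2(\X_n)$, the operator with entries $\kappa_\theta(f(x)-f(y))\,T(y,x)$ has norm at most $\sqrt6\,\theta\,\|T\|$.
\end{lemma}

We now come to the main estimate. It holds for all vectors, Gaussian or not.

\begin{lemma}\label{key}
Let $(f,c,C)$ be admissible with $\max_ic_i\leq1/2$. Let $Q$ be a quadratic operator, and define $R$ by
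\[
R(y,x):=\kappa(f(x)-f(y))\,Q(y,x).
\]
Let $M_i$ denote the multiplication by $\1_{i\in C(x)}$. Then for all $\varphi\in\ell^2(\X_n)$,
\[
\|R\varphi\|\leq\sqrt{12}\,\sum_{i=1}^nc_i\,\rho_i(Q)\,\|M_i\varphi\| .
\]
\end{lemma}

\begin{proof}
Fix a strict total order $\prec$ on $[n]$ such that $c_i\geq c_j$ whenever $i\prec j$. Let $x$ and $y$ differ at exactly two sites. If $C(x)\setminus y$ is not empty, we say that the ordered pair $(x,y)$ is \textit{charged} to the first element of this set. By \eqref{P1},
\begin{itemize}
\item if $(x,y)$ is charged to no site, then $f(x)-f(y)\leq0$ and $R(y,x)=0$;
\item if $(x,y)$ is charged to $i$, then $f(x)-f(y)\leq2c_i$, so that
\[
R(y,x)=\kappa_{c_i}(f(x)-f(y))\,Q(y,x).
\]
\end{itemize}

We claim that for each $i$ there is an operator $T_i$ such that
\begin{equation}\label{claim}
(T_iM_i)(y,x)=Q(y,x)\,\1_{(x,y)\text{ is charged to }i}
\qquad\text{and}\qquad
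\|T_i\|\leq\sqrt2\,\rho_i(Q).
\end{equation}
Split the row $(B_{(i,-)\beta})_\beta$ as $v+w$, where $w$ keeps the coordinates $\beta=(j,-)$ with $j\prec i$, and $v$ keeps all the others. For $S\subset[n]$, let $E_S$ be the orthogonal projection onto the span of $\{e_x,\ C(x)=S\}$. Define
\[
T_i:=a_i\Big(\gamma(v)+\sum_{S\subset[n]}E_S\,\gamma(w)\,E_S\Big).
\]
By \eqref{car}, $\|\gamma(z)\|\leq|z|$ for all $z\in\C^{2n}$, where $|\cdot|$ is the Euclidean norm. The projections $E_S$ are pairwise orthogonal, so the sum over $S$ is a block diagonal operator of norm at most $\|\gamma(w)\|$. Hence
\[
\|T_i\|\leq|v|+|w|\leq\sqrt2\,\rho_i(Q).
\]

Let us check the entries. Both sides of the identity in \eqref{claim} vanish unless $i\in C(x)$ and $x\triangle y=\{i,j\}$ for some $j\neq i$, so we assume this. Let $\beta=(j,-)$ if $j\in x$ and $\beta=(j,+)$ otherwise. Then
\[
Q(y,x)=B_{(i,-)\beta}\,\langle e_y,a_ib_\beta e_x\rangle,
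\]
and $\beta$ is the only index that contributes to $T_i(y,x)$. There are two cases.
\begin{itemize}
\item If $j\notin x$ or $i\prec j$, the pair is charged to $i$. The coordinate $\beta$ belongs to $v$, so $T_i(y,x)=Q(y,x)$.
\item If $j\in x$ and $j\prec i$, the pair is charged to $i$ if and only if $j\notin C(x)$. The coordinate $\beta$ belongs to $w$, so $T_i(y,x)=Q(y,x)\,\1_{C(x\setminus\{j\})=C(x)}$. The two conditions are the same by \eqref{test}.
\end{itemize}
This proves \eqref{claim}.

Let $R_i$ be the operator with entries $\kappa_{c_i}(f(x)-f(y))\,T_i(y,x)$. Each pair is charged to at most one site, so $R=\sum_iR_iM_i$. By Lemma \ref{schur} and \eqref{claim}, $\|R_i\|\leq\sqrt{12}\,c_i\,\rho_i(Q)$, and the triangle inequality concludes the proof.
\end{proof}

Let $H(\nu|\mu):=\int\log(d\nu/d\mu)\,d\nu$ denote the relative entropy, and let $\mu_i$ and $\nu_i$ be the laws of $x_i$ under $\mu$ and $\nu$. Lemmas \ref{current} and \ref{key} bound the total effect of an exponential tilt on these marginals.

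\begin{lemma}\label{marg}
Let $\mu$ be pure, let $(f,c,C)$ be admissible with $\max_ic_i\leq1/2$, and let $\varepsilon\in\{-1,1\}$. Let $\nu$ have density $h:=e^{\varepsilon f}/\mu(e^{\varepsilon f})$ with respect to $\mu$. Then
\[
\sum_{i=1}^nH(\nu_i|\mu_i)\leq48\sum_{i=1}^nc_i^2\,\nu\big(i\in C(x)\big).
\]
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{current} and set $q_i:=\nu(x_i=1)$. Let $u_i:=(q_i-p_i)/\sigma_i^2$ if $\sigma_i>0$. If $\sigma_i=0$, then $q_i=p_i$ and we set $u_i:=0$. From $\log t\leq t-1$,
\[
\sum_iH(\nu_i|\mu_i)\leq\chi,\qquad\text{where }\ \chi:=\sum_iu_i(q_i-p_i)=\sum_iu_i^2\sigma_i^2 .
\]
Let $Q$ be the operator given by Lemma \ref{current} for this vector $u$, and let
\[
F(x,y):=\re\big(\overline{\psi(y)}\,Q(y,x)\,\psi(x)\big).
\]
Up to a factor $2$, this is the probability current of the unitary group $e^{tQ}$ (see \cite{Bel87}). Since $Q^*=-Q$, one has $F(y,x)=-F(x,y)$. Therefore, by \eqref{Qpsi},
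\[
\chi=\re\langle h\psi,Q\psi\rangle=\sum_{x,y}h(y)F(x,y)=\sum_{x,y:\,f(x)>f(y)}\big(h(y)-h(x)\big)F(x,y).
\]
When $f(x)>f(y)$,
\[
h(x)-h(y)=\varepsilon\,\kappa(f(x)-f(y))\sqrt{h(x)h(y)} .
\]
Let $\varphi:=\sqrt h\,\psi$, a unit vector with $|\varphi|^2=\nu$, and let $R$ be as in Lemma \ref{key}. The last two displays give $\chi=-\varepsilon\re\langle\varphi,R\varphi\rangle$. Moreover $\|M_i\varphi\|^2=\nu(i\in C(x))$. By Lemma \ref{key}, the Cauchy--Schwarz inequality and \eqref{Qpsi},
\[
\chi^2\leq\|R\varphi\|^2\leq12\sum_i\rho_i(Q)^2\sum_ic_i^2\,\nu\big(i\in C(x)\big)\leq48\,\chi\sum_ic_i^2\,\nu\big(i\in C(x)\big).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of (a) in Theorem \ref{main}]
We show by induction on $n$ that, under the assumptions of Lemma \ref{marg},
\begin{equation}\label{induc}
H(\nu|\mu)\leq48\sum_{i=1}^nc_i^2\,\nu\big(i\in C(x)\big).
\end{equation}
For $n=1$ this is Lemma \ref{marg}. Let $n\geq2$. By the same lemma, there is a site $k$ such that
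\begin{equation}\label{good}
H(\nu_k|\mu_k)\leq48\,c_k^2\,\nu\big(k\in C(x)\big).
\end{equation}
Let $\delta\in\{0,1\}$ with $\mu(x_k=\delta)>0$, and let $\mu^\delta$ and $\nu^\delta$ be the laws of the other coordinates given $x_k=\delta$. For $z\subset[n]\setminus\{k\}$, let $z^\delta$ be $z$ if $\delta=0$ and $z\cup\{k\}$ if $\delta=1$. Set
\[
f^\delta(z):=f(z^\delta),\qquad C^\delta(z):=C(z^\delta)\setminus\{k\}.
\]
The triple $(f^\delta,(c_i)_{i\neq k},C^\delta)$ is admissible. Indeed $C^\delta(z)\subset z$, property \eqref{P2} is inherited, and so is \eqref{P1} because $k\notin C(x)\setminus y$ when $x_k=y_k$. The measure $\mu^\delta$ is pure by Lemma \ref{closure}, and the density of $\nu^\delta$ with respect to $\mu^\delta$ is proportional to $e^{\varepsilon f^\delta}$. By the chain rule and the induction hypothesis,
\begin{align*}
H(\nu|\mu)&=H(\nu_k|\mu_k)+\sum_\delta\nu(x_k=\delta)\,H(\nu^\delta|\mu^\delta)\\
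&\leq H(\nu_k|\mu_k)+48\sum_{i\neq k}c_i^2\,\nu\big(i\in C(x)\big).
\end{align*}
Together with \eqref{good}, this proves \eqref{induc}.

Now let $\mu$ be pure, let $f$ be $c$-increasing and let $C$ be given by Lemma \ref{choice}. For $\lambda\neq0$, we apply \eqref{induc} to the triple $(|\lambda|f,|\lambda|c,C)$, with $\varepsilon$ the sign of $\lambda$. We get $H(\nu|\mu)\leq48\lambda^2\nu(\Gamma_f)$, which is \eqref{ent} divided by $\mu(e^{\lambda f})$.

If $\mu$ is the image of a pure measure on $\X_m$, we apply this result to the function $x\mapsto f(x\cap[n])$, with $c_i:=0$ for $i>n$. Its certificate cost at $x$ is $\Gamma_f(x\cap[n])$, so \eqref{ent} holds for $\mu$. The variance bound follows on dividing by $\lambda^2$ and letting $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of (b) in Theorem \ref{main}]
Let $\mathcal S$ be the family of sets $S$ with $f(S)\geq r$ and $\sum_{i\in S}c_i^2\leq V$. We may assume that $t>0$ and that $\mathcal S$ is not empty. The restriction on $\lambda$ in (a) is removed by discarding the large weights. Let
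\[
\theta:=\frac{96V}t,\qquad c_i':=c_i\1_{c_i\leq\theta},\qquad g(x):=-\min_{S\in\mathcal S}\sum_{i\in S\setminus x}c_i' .
\]
The function $g$ is $c'$-increasing. If $S$ achieves the minimum at $x$, then $g(S\cap x)=g(x)$. Hence $\Gamma_g\leq V$, where $\Gamma_g$ is computed with the weights $c'$.

By assumption $g=0$ on $\{f\geq r\}$. If $f(x)\leq r-t$, then for every $S\in\mathcal S$,
\[
\sum_{i\in S\setminus x}c_i\geq f(S)-f(S\cap x)\geq t
\qquad\text{and}\qquad
\sum_{i\in S}c_i\1_{c_i>\theta}\leq\frac V\theta=\frac t{96}.
\]
Thus $g\leq-95t/96$ on $\{f\leq r-t\}$.

Let $G(\lambda):=\log\mu(e^{\lambda g})$. Part (a) gives $(G(\lambda)/\lambda)'\leq48V$ for $0<|\lambda|\leq1/(2\theta)$, and so $G(\lambda)\leq\lambda\mu(g)+48V\lambda^2$ in this range. With $\lambda:=1/(2\theta)=t/(192V)$,
\[
\mu(f\geq r)\,\mu(f\leq r-t)\,e^{95\lambda t/96}\leq e^{G(\lambda)+G(-\lambda)}\leq e^{96V\lambda^2}.
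\]
Inequality \eqref{cert} follows, since
\[
\frac{95\lambda t}{96}-96V\lambda^2=\frac{47\,t^2}{18432\,V}\geq\frac{t^2}{400V}.\qedhere
\]
\end{proof}

\section{Determinantal and Pfaffian point processes}\label{secex}

\begin{proof}[Proof of (a) in Theorem \ref{examples}]
Assume first that $K$ is an orthogonal projection of rank $k$. Let $w_1,\ldots,w_n$ be an orthonormal basis of $\C^n$ whose first $k$ vectors span the range of $K$. Set
\[
d_l^*:=\sum_iw_l(i)\,a_i^*,\qquad\psi:=d_1^*\cdots d_k^*\,e_\emptyset .
\]
By \eqref{car}, $\psi$ is annihilated by the $n$ linearly independent operators $d_1^*,\ldots,d_k^*$, $d_{k+1},\ldots,d_n$, so it is Gaussian. It is supported on sets of size $k$, where $\psi(x)=\det(w_l(i))_{i\in x,\,l\leq k}$ and hence $|\psi(x)|^2=\det K_x$. This is the determinantal measure with kernel $K$ \cite{Lyo03}, which is therefore pure.

A general kernel $0\leq K\leq\mathrm{Id}$ is the upper left block of the orthogonal projection
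\[
\begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&\mathrm{Id}-K\end{pmatrix}.
\]
So $X$ has the law of $Y\cap[n]$, where the law of $Y$ is pure on $\X_{2n}$. By Lemma \ref{closure} the law of $Y\triangle s$ is pure as well, and $X\triangle s$ has the law of $(Y\triangle s)\cap[n]$.
\end{proof}

\begin{proof}[Proof of (b) in Theorem \ref{examples}]
Let $A$ be a real skew-symmetric $m\times m$ matrix and let $G:=\sum_{i<j}A_{ij}a_i^*a_j^*$. Expanding the exponential gives
\[
\psi:=e^Ge_\emptyset=\sum_{x\in\X_m}\Pf(A_x)\,e_x,
\]
where the Pfaffian of a matrix of odd size is $0$. The commutator $a_iG-Ga_i=\sum_jA_{ij}a_j^*$ commutes with $G$. Hence $\psi$ is annihilated by the $m$ linearly independent operators $a_i-\sum_jA_{ij}a_j^*$. Since $\Pf(A_x)^2=\det A_x$, the measure proportional to $\det A_x$ is pure.

Now write $L=L_0+DD^T$, where $L_0:=(L-L^T)/2$ and $D$ is a real $n\times n$ matrix. Take $m=2n$ and
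\[
A:=\begin{pmatrix}L_0&D\\-D^T&0\end{pmatrix}.
\]
For $x\subset[n]$, let $D^{(x)}$ be the matrix formed by the rows of $D$ indexed by $x$. By multilinearity of the determinant and the Schur complement formula,
\[
\sum_{y\subset[2n]\setminus[n]}\det A_{x\cup y}
=\det\begin{pmatrix}(L_0)_x&D^{(x)}\\-(D^{(x)})^T&\mathrm{Id}\end{pmatrix}=\det L_x .
\]
So the $L$-ensemble is the image of a pure measure by $x\mapsto x\cap[n]$.
\end{proof}

\begin{proof}[Proof of (c) in Theorem \ref{examples}]
Recall that a state is quasi-free if it vanishes on odd products of operators $\gamma(v)$, and is given on even products by the Pfaffian of its two-point function. We use the purification theorem \cite{Ara71}: every quasi-free state on $n$ modes is the restriction to the first $n$ modes of a Fock state on $2n$ modes. A Fock state on $2n$ modes has the form $T\mapsto\langle\psi,T\psi\rangle$, where the unit vector $\psi$ is annihilated by a $2n$-dimensional space of operators $\gamma(v)$. So $\psi$ is Gaussian, and for $S\subset[n]$,
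\[
\omega\Big(\prod_{i\in S}a_i^*a_i\Big)=\sum_{x\in\X_{2n},\,x\supset S}|\psi(x)|^2 .
\]
These numbers determine $\mu$ by inclusion--exclusion. Hence $\mu$ is the image of $|\psi|^2$ by $x\mapsto x\cap[n]$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{closure}]
Let $\mu=|\psi|^2$ with $\psi$ Gaussian.

(1) It suffices to treat $s=\{k\}$. The operator $U:=a_k+a_k^*$ is self-adjoint and unitary, and $|(U\psi)(x)|=|\psi(x\triangle\{k\})|$. By \eqref{car}, $U\gamma(v)+\gamma(v)U$ is a multiple of the identity. Hence $U\gamma(v)U=\gamma(\tilde v)$ for a linear involution $v\mapsto\tilde v$ of $\C^{2n}$. This involution maps $N_\psi$ into $N_{U\psi}$, so $U\psi$ is Gaussian.

(2) By (1) we may assume $\delta=0$. Let $P:=a_ka_k^*$ be the projection onto the span of $\{e_x,\ x_k=0\}$. This span is a copy of $\ell^2(\X_{n-1})$, on which the operators $a_j$, $j\neq k$, act as the annihilation operators. The conditional law is proportional to $|P\psi|^2$, and $P\psi\neq0$.

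The space $N':=\{v\in N_\psi,\ v_{(k,-)}=0\}$ has dimension at least $n-1$. For $v\in N'$, let $v'$ be obtained by deleting the two coordinates of site $k$. Since $Pa_k^*=0$ and $P$ commutes with $a_j$ and $a_j^*$ for $j\neq k$,
\[
\gamma(v')P\psi=P\gamma(v)\psi=0 .
\]
The map $v\mapsto v'$ is injective on $N'$. Otherwise we would have $a_k^*\psi=0$, and so $P\psi=0$. Therefore $P\psi$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{schur}]
For $\theta=0$ we take $\kappa_0:=0$. For $\theta>0$, let $\kappa_\theta(t):=\kappa(\min(t,4\theta-t))$. This function equals $\kappa$ on $(-\infty,2\theta]$ and vanishes outside $[0,4\theta]$. It is Lipschitz with constant $\tau:=\cosh(1/2)$. Consequently
\[
\|\kappa_\theta'\|_2^2\leq4\theta\tau^2,\qquad\|\kappa_\theta\|_2^2\leq\frac{16}3\,\theta^3\tau^2 .
\]
Let $g(\xi):=\frac1{2\pi}\int\kappa_\theta(t)e^{-\mathrm i\xi t}dt$. By the Cauchy--Schwarz inequality and Plancherel's identity, for all $\eta>0$,
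\[
\Big(\int|g|\,d\xi\Big)^2\leq\frac\pi\eta\int(\eta^2+\xi^2)|g(\xi)|^2d\xi=\frac{\eta^2\|\kappa_\theta\|_2^2+\|\kappa_\theta'\|_2^2}{2\eta}.
\]
Optimizing over $\eta$, we get
\[
\Big(\int|g|\,d\xi\Big)^2\leq\|\kappa_\theta\|_2\,\|\kappa_\theta'\|_2\leq\frac8{\sqrt3}\,\tau^2\theta^2\leq6\,\theta^2 .
\]
By Fourier inversion, the operator with entries $\kappa_\theta(f(x)-f(y))\,T(y,x)$ is
\[
\int e^{-\mathrm i\xi f}\,T\,e^{\mathrm i\xi f}\,g(\xi)\,d\xi,
\]
where $e^{\mathrm i\xi f}$ acts by multiplication. These multiplications are unitary, so the norm of the integral is at most $\sqrt6\,\theta\,\|T\|$.
\end{proof}

\end{document}
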